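# An elementary mixing and chaotic operator T for which (T, T²) is not disjoint transitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that there is a mixing and chaotic operator $T$ on $\ell^2$ such that $(T,T^2)$ is not disjoint transitive. The operator is the shift on a space of periodic arrays satisfying a three-term linear equation. We also show that the operator previously proposed for this theorem does not have the claimed property.

## 1. Introduction

Let $T$ be a bounded operator on a separable Banach space. The tuple $(T,\dots,T^r)$ is *disjoint transitive* (*d-transitive*) if, for all non-empty open sets $U_0,\dots,U_r$, there is $n\ge0$ with
$$U_0\cap T^{-n}U_1\cap\dots\cap T^{-rn}U_r\neq\emptyset .$$
It is *d-mixing* if this holds for all large $n$. For $r=1$ these conditions say that $T$ is *transitive* or *mixing*, respectively. By Birkhoff's theorem [1, Theorem 1.2], transitivity is equivalent to the existence of a dense orbit. A transitive operator with a dense set of periodic points is *chaotic*.

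### Previous work

Bès, Martin, Peris and Shkarin [3] constructed a mixing Hilbert space operator $Q_K$ such that $(Q_K,Q_K^2)$ is not d-mixing. They asked whether there is a mixing operator $T$ for which $(T,T^2)$ is not even d-transitive. The main theorem of Puig [7, Theorem 1.6] states that there is such an operator on $\ell^2$ which is also chaotic.

Puig's argument is the only one I know of in the literature. It uses the same operator $Q_K$ and combines three ingredients:

- Sobolev interpolation estimates adapted from [3];
- Menet's theorem that chaotic operators are reiteratively hypercyclic [5];
- the Bergelson–McCutcheon ultrafilter version of Szemerédi's theorem [2].

### What is new

We prove the full theorem by a direct construction that needs none of these ingredients. It also gives invertibility and an explicit inequality.

**Theorem 1.** *There are an invertible, mixing and chaotic operator $T$ on $\ell^2$ and a vector $e\in\ell^2$ such that*
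$$\|u-e\|+\|T^nu\|+\|T^{2n}u\|\ge\tfrac12\qquad\text{for all }u\in\ell^2,\ n\in\mathbb Z. \tag{1}$$
*In particular, $(T,T^2)$ is not d-transitive.*

The last assertion follows from (1) by taking $U_0,U_1,U_2$ to be the open balls of radius $1/6$ about $e,0,0$.

Section 2 contains the entire proof. Its only tools are the Cauchy–Schwarz inequality and Parseval's identity on a finite cyclic group.

The other two sections are supplements. Section 3 extends the construction to more powers of $T$. Section 4 shows that a new operator is necessary: Lemma 2.6 of [7] is false, and $(Q_K,Q_K^2)$ is in fact d-transitive. To my knowledge, Theorem 1 is therefore also the first complete answer to the question of [3]. References to [7] are to its arXiv version, which I have not compared with the journal text.

The idea that a three-term linear relation can obstruct higher-order mixing while allowing mixing goes back to Ledrappier's $\mathbb Z^2$-action [4]. The nonlinear counterpart of the question was settled by Moothathu [6] with a mixing subshift. No result from these two papers is used.

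## 2. Proof of Theorem 1

### A norm on periodic sequences

Every periodic $f:\mathbb Z\to\mathbb C$ is uniquely a finite sum $f(n)=\sum_\lambda c_\lambda\lambda^n$ over roots of unity. Define an inner-product norm by
$$\|f\|_*^2=\sum_\lambda \operatorname{ord}(\lambda)^3\,|c_\lambda|^2 ,$$
where $\operatorname{ord}(\lambda)$ is the order of $\lambda$. If $f$ has period $q$ (periods need not be minimal), then
$$\tfrac12\|f\|_\infty\le\|f\|_*\le q^{3/2}\|f\|_\infty. \tag{2}$$
The first inequality is Cauchy–Schwarz: there are at most $d$ roots of order $d$, so $\sum_\lambda\operatorname{ord}(\lambda)^{-3}\le\sum_d d^{-2}<4$. The second holds because only roots of order at most $q$ occur in $f$, and $\sum|c_\lambda|^2\le\|f\|_\infty^2$ by Parseval.

### The operator

An *array* is a triple $u=(u_0,u_1,u_2)$ of functions $\mathbb Z^2\to\mathbb C$. It has *period $q$* if it is $q$-periodic in each variable. Let $V$ be the vector space of all periodic arrays satisfying
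$$u_0(j,n)+u_1(j+n,n)+u_2(j+2n,n)=0\qquad(j,n\in\mathbb Z). \tag{3}$$
Let $H$ be the Hilbert space obtained by completing $V$ in the norm
$$\|u\|^2=\sum_{j\in\mathbb Z}4^{-|j|}\sum_{s=0}^2\|u_s(j,\cdot)\|_*^2 .$$
The arrays of a given period form a finite-dimensional space, so $H$ is separable. Any periodic $u_0,u_1$ determine a periodic $u_2$ through (3), so $H$ is infinite-dimensional. Thus $H$ is isometrically isomorphic to $\ell^2$.

The shift
$$(Tu)(j,n)=u(j+1,n)$$
is a linear bijection of $V$ with $\|T^{\pm1}u\|\le2\|u\|$. It extends to an invertible operator on $H$. Every element of $V$ is a periodic point of $T$, so periodic points are dense.

### The inequality (1)

Let $e\in V$ be the constant array $(1,-1,0)$. For $u\in V$ and $n\in\mathbb Z$, equation (3) with $j=0$ reads
$$1=(e-u)_0(0,n)-(T^nu)_1(0,n)-(T^{2n}u)_2(0,n).$$
By (2), every $v\in V$ satisfies $|v_s(0,n)|\le2\|v\|$. This gives (1) on $V$, and hence on $H$ by continuity.

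### Mixing

Since $V$ is dense, it suffices to find, for given $u,w\in V$, vectors $v^{(m)}\in V$ with
$$v^{(m)}\to u\quad\text{and}\quad T^mv^{(m)}\to w\qquad(m\to\infty).$$
Let $q$ be a common period of $u$ and $w$, and let $M$ bound the moduli of their entries. Fix $m\ge1$ and put $N=3qm$. Consider the two disjoint *windows*
$$I_t=\{\,tm+d \bmod N:\ d\in\mathbb Z,\ |d|<m/4\,\}\subset\mathbb Z/N\mathbb Z\qquad(t=0,1).$$

**Observation.** *If $j,\ j+n,\ j+2n$ all lie in $I_0\cup I_1$, then they lie in the same window.*

Indeed, write $j+sn\equiv t_sm+d_s$ with $t_s\in\{0,1\}$ and $|d_s|<m/4$. Then
$$(t_0-2t_1+t_2)\,m+(d_0-2d_1+d_2)\equiv0\pmod N .$$
The first term has modulus at most $2m$ and the second has modulus less than $m$. Since $N\ge3m$, their sum is zero. This forces $t_0-2t_1+t_2=0$, and so $t_0=t_1=t_2$.

We now construct an array $v=v^{(m)}$ of period $N$, reading both variables modulo $N$. First prescribe
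$$v(j,\cdot)=u(j,\cdot)\quad(j\in I_0),\qquad v(j,\cdot)=(T^{-m}w)(j,\cdot)\quad(j\in I_1).$$
Each entry $v_s(i,n)$ occurs in exactly one of the equations (3), namely the one indexed by $(i-sn,n)$. We can therefore treat the equations separately.

- If all three entries of an equation have been prescribed, then by the Observation they all come from $u$ or all come from $T^{-m}w$. So the equation already holds.
- Otherwise, set one unprescribed entry equal to minus the sum of the prescribed entries, and set any other unprescribed entries equal to $0$.

This defines $v\in V$ of period $N$ with entries bounded by $2M$.

The arrays $v-u$ and $T^mv-w$ have period $N$, have entries bounded by $3M$, and vanish for $|j|<m/4$. By (2), the squared norm of each is at most
$$3\,(3M)^2\,(3qm)^3\sum_{|j|\ge m/4}4^{-|j|},$$
which tends to $0$ as $m\to\infty$. Hence $T$ is mixing. Its periodic points are dense, so it is also chaotic. ∎

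Restricting to real-valued arrays gives the same theorem on real $\ell^2$.

## 3. Supplement: more powers

**Theorem 2.** *For every $r\ge2$ there is an invertible chaotic operator $T$ on $\ell^2$ such that $(T,\dots,T^{r-1})$ is d-mixing but $(T,\dots,T^r)$ is not d-transitive.*

*Proof.* Use arrays $(u_0,\dots,u_r)$ with the corresponding norm and shift, and replace (3) by
$$\sum_{s=0}^r u_s(j+sn,n)=0 .$$
With $e=(1,-1,0,\dots,0)$, the proof of (1) gives $\|u-e\|+\sum_{s=1}^r\|T^{sn}u\|\ge\frac12$. So $(T,\dots,T^r)$ is not d-transitive.

Let $w^0,\dots,w^{r-1}\in V$ have period $q$ and entries bounded by $M$. Put $N=2rqm$, define the windows $I_0,\dots,I_{r-1}$ as before, and prescribe $v=T^{-tm}w^t$ for $j\in I_t$.

Suppose that $j+sn\in I_{t_s}$ for $s=0,\dots,r$. Since $N\ge2(r-1)m+m$, the computation in the Observation gives $t_{s-1}-2t_s+t_{s+1}=0$ for $0<s<r$. Thus $t_0,\dots,t_r$ is an arithmetic progression with $r+1$ terms in a set of $r$ integers, so it is constant.

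We can therefore complete $v$ as before to an element of $V$ with period $N$ and entries bounded by $rM$. For $0\le t<r$ we obtain
$$\|T^{tm}v-w^t\|^2=O\big(m^3\,4^{-m/4}\big).$$
Hence $(T,\dots,T^{r-1})$ is d-mixing. In particular $T$ is mixing, and its periodic points are again dense. ∎

## 4. Supplement: why a new operator is needed

### The error in [7]

Lemma 2.6 of [7] asserts that there is a bounded family of functions $f_k$ in the Sobolev space $W=W^{2,2}[-\pi,\pi]$, indexed by $k=2^{6^n}-r$ with $0\le r\le n$, such that
$$f_k(x)=2e^{ikx}-e^{2ikx}$$
at and near every multiple of $2\pi/2^{6^n}$.

Take $r=n$ to be a power of $2$. Then $\pi/r$ is such a multiple and $k/r$ is odd, so $f_k(0)=1$ and $f_k(\pi/r)=-3$. Cauchy–Schwarz gives $\|f_k'\|_{L^2}\ge4\sqrt{r/\pi}$, which is unbounded. So the lemma is false. Its proof treats $2e^{ikx}-e^{2ikx}$ as having period $2\pi/2^{6^n}$, which is true only for $r=0$, the case considered in [3].

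### The earlier operator cannot work

Put $z(x)=e^{ix}$. For a non-empty compact set $K\subset[-\pi,\pi]$, let $X_K$ be the closed span in $W^*$ of the evaluations $\delta_x$, $x\in K$. The operators of [3, 7] act on $X_K$ by $(Q_K\mu)(f)=\mu(zf)$. The obstruction is that $W$ is an algebra, with $\|fg\|\le C\|f\|\|g\|$.

**Proposition 3.** *If $Q=Q_K$ is mixing, then $(Q,Q^2)$ is d-transitive.*

*Proof.* We use the following consequence of mixing.

$(*)$ *If $(a_k)$ and $(b_k)$ are bounded in $W$, $m_k\to\infty$, and $a_k=z^{m_k}b_k$ on $K$, then $a_k\to0$ and $b_k\to0$ pointwise on $K$.*

To see this, fix $x\in K$ and use mixing to choose $\mu_k\to\delta_x$ in $X_K$ with $Q^{m_k}\mu_k\to0$. Then
$$a_k(x)=(\delta_x-\mu_k)(a_k)+(Q^{m_k}\mu_k)(b_k)\to0,$$
and $|b_k(x)|=|a_k(x)|$.

Suppose that $(Q,Q^2)$ is not d-transitive. Then some open ball in $X_K^3$ misses all the subspaces
$$G_n=\{(\mu,Q^n\mu,Q^{2n}\mu):\mu\in X_K\}\qquad(n\ge0).$$
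We may take its centre to be a triple of linear combinations of $\delta_x$, with $x$ in a finite set $F\subset K$.

By Hahn–Banach and reflexivity, there are triples $f_n=(f_n^0,f_n^1,f_n^2)$ in the unit ball of $W^3$ that annihilate $G_n$ and whose values at this centre are bounded away from $0$. Thus, for some $c>0$ and all $n$,
$$f_n^0+z^nf_n^1+z^{2n}f_n^2=0\ \text{ on }K,\qquad \max_{s,\ x\in F}|f_n^s(x)|\ge2c .$$
Since $|z|=1$, there is a point of $F$ at which two components of $f_n$ have modulus at least $c$.

By a diagonal argument, choose a sequence of integers $n\to\infty$ along which $f_{n+k}$ converges weakly to some $g_k$, for every $k\ge0$. Each $g_k$ lies in the unit ball and inherits the property just stated. By the pigeonhole principle there are $x\in F$, indices $s<t$ and an infinite set $S\subset\mathbb N$ such that
$$|g_k^s(x)|\ge c,\qquad|g_k^t(x)|\ge c\qquad(k\in S). \tag{4}$$

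Fix $k,l\in S$. On $K$, both triples
$$(f_{n+k}^0,\ z^kf_{n+k}^1,\ z^{2k}f_{n+k}^2)\qquad\text{and}\qquad(f_{n+l}^0,\ z^lf_{n+l}^1,\ z^{2l}f_{n+l}^2)$$
have zero bilinear dot product with $(1,z^n,z^{2n})$. Their cross product therefore has the form $(h_n,z^nh_n,z^{2n}h_n)$ on $K$. The three components of the cross product are bounded in the algebra $W$ as $n$ varies, so by $(*)$ they tend to $0$ pointwise on $K$. Passing to the limit along our sequence gives
$$g_k^s\,g_l^t=z^{(t-s)(k-l)}\,g_k^t\,g_l^s\quad\text{on }K .$$
Now keep $l$ fixed and let $k\to\infty$ in $S$. By $(*)$ again, $g_k^s(x)g_l^t(x)\to0$. This contradicts (4). ∎
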